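\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=15pt

\title{Poincar\'e series and projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas, Ghigi and Vai attached a bidifferential to every compact Riemann
surface by means of the sections of $2\Theta$, and proved that on a general
elliptic curve it differs from the one given by Hodge theory. We give a short
elementary proof of their theorem. A Poincar\'e series shows that the
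difference is the logarithmic derivative of a Gaussian lattice sum, and this
sum is unbounded. The same argument gives the extension to every genus due to
Biswas and Vai.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

Take a compact connected Riemann surface $X$ of genus $g\geq 1$, and write
$\Delta$ for the diagonal of $S:=X\times X$. Near $\Delta$, a global section of
$K_S(2\Delta)$ has the form
\[
b(x,y)\,dx\wedge dy,\qquad b(x,y)\,=\,\frac{r}{(x-y)^2}+\text{holomorphic},
\]
a term in $(x-y)^{-1}$ being excluded by the residue theorem. The constant $r$
is its \emph{biresidue}. A section with biresidue $1$ defines a projective
structure on $X$, and two such sections define the same structure exactly when
their difference, which is a section of $K_S$, vanishes at all points of
$\Delta$ \cite{BR}. We are concerned with two sections of biresidue $1$ that
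depend on nothing but $X$.

The first, $\eta_X$, is the classical Schiffer kernel. It is the one for which,
for each fixed $y$, the form $b(x,y)\,dx$ has the periods of an antiholomorphic
$1$-form. This condition determines $b(x,y)\,dx$, because a holomorphic form
with such periods is zero. The section $\eta_X$ governs the second fundamental
form of the Torelli map \cite{CFG}, and its projective structure $\beta^\eta_X$
is the subject of \cite{BCFP}.

The second, $\sigma_X$, was introduced by Biswas, Ghigi and Vai \cite{BGV}. Let
$\Theta$ be a symmetric theta divisor on the Jacobian $J^0(X)$, and put
$\mathbf L:=\mathcal O(2\Theta)$. Up to a constant factor, $\mathbf L$ has just
one Hermitian metric with translation invariant curvature. Integrating it
against Haar measure gives an inner product on
$\mathbb V:=H^0(J^0(X),\mathbf L)$. Let $V_0\subset\mathbb V$ be the hyperplane
of sections that vanish at $0$, and let $\mathbb S:=V_0^\perp$. The map
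$\phi(x,y):=\mathcal O_X(x-y)$ pulls $\mathbf L$ back to $K_S(2\Delta)$, and
$\sigma_X$ is the generator of $\phi^*\mathbb S$ with biresidue $1$. Its
projective structure is denoted by $\beta^\theta_X$.

The main result of \cite{BGV} (Theorem 6.8 and Corollary 6.12 there) is that
$\sigma_X\neq\eta_X$ and $\beta^\theta_X\neq\beta^\eta_X$ for all elliptic
curves outside a proper real analytic subvariety of $M_{1,1}$. The proof
computes $\phi^*$ by differentiating Fay's trisecant identity twice. It then
uses the orthogonality relations and the heat equation for second order theta
functions, Gunning's formula for $\eta_X$, and a rearrangement of theta series.
Biswas and Vai \cite{BV} later extended the result to every genus. They compute
$\overline\partial\beta^\theta$ in terms of the theta nullwert map, and reduce
to genus one by degenerating to curves with an elliptic tail.

The proof given here needs none of these tools. In Section \ref{se2} both
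sections are written in terms of a single function $\vartheta$: up to a scalar,
$\sigma_X$ is the sum of the translates of $\vartheta^{-2}$, while $\eta_X$ is
$-(\log\vartheta)''$. In Section \ref{se3} we compare constant terms, and find
that $\sigma_X=\eta_X$ exactly at the critical points of
\[
W\,=\,\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2},
\]
where $\Lambda$ is the period lattice, scaled to have covolume one. This
function is not constant, since it is large when $\Lambda$ has a short vector.
That proves the result of \cite{BGV} (Theorem \ref{main} and Corollary
\ref{cor}). Beyond basic function theory, the only input is the
quasi-periodicity of the Weierstrass sigma function.

Section \ref{se4} is a supplement. It carries out the same argument for
$g\geq 2$, and so reproves the theorem of Biswas and Vai without a reduction to
genus one.

The ingredients are classical. Unfolding a sum of translates is the method of
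Poincar\'e and Petersson. That it yields the Bergman kernel of a polarized
abelian variety is known, see \cite{Su} and, for general quotients,
\cite{ILMM}; our description of $\mathbb S$ is a special case, which we prove
directly. The comparison of $\vartheta^{-2}$ with $-(\log\vartheta)''$ is
modelled on the expansions of the prime form in \cite[Chapter II]{Fay}. In genus
one, $W$ is the lattice theta function studied by Montgomery \cite{Mo}. By
Poisson summation it equals $(\Im\tau)^{1/2}w$, where $w$ is the function in the
proof of \cite[Theorem 6.8]{BGV}, so our criterion for $\sigma_X=\eta_X$ is
equivalent to the one found there. What we contribute is a direct route to this
criterion, in a form that makes the conclusion evident.

\section{The two sections on an elliptic curve}\label{se2}

Let $X=\C/\Lambda$, with $\Lambda$ scaled so that $X$ has area $1$ for the
Lebesgue measure $d\mu$. Then $J^0(X)=X$, $\phi(x,y)=x-y$ and
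$\mathbf L=\mathcal O_X(2\cdot[0])$. So $\mathbb V$ is the space of elliptic
functions that are holomorphic off $\Lambda$ and have at most double poles. The
subspace $V_0$ consists of those with at most simple poles, that is, of the
constants. The isomorphism
$\phi^*\mathbf L=\mathcal O_S(2\Delta)\cong K_S(2\Delta)$ takes $\phi^*f$ to
$f(x-y)\,dx\wedge dy$.

There is an odd entire function $\vartheta$, vanishing exactly on $\Lambda$,
such that $\vartheta'(0)=1$ and
\begin{equation}\label{theta}
\vartheta(z+\lambda)\,=\,\pm\, e^{\pi\overline\lambda(z+\lambda/2)}\,\vartheta(z),
\qquad \lambda\in\Lambda .
\end{equation}
Indeed, the Weierstrass sigma function has these properties with
$a\lambda+\pi\overline\lambda$ in place of $\pi\overline\lambda$, for some
$a\in\C$; that the coefficient of $\overline\lambda$ is $\pi$ is Legendre's
relation \cite[\S~20.4]{WW}. Multiplying it by $e^{-az^2/2}$ gives $\vartheta$.

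By \eqref{theta}, the function $\rho(z):=|\vartheta(z)|^2e^{-\pi|z|^2}$ is
$\Lambda$-periodic, and hence bounded. The formula $\|f\|=|f|\rho$ defines a
Hermitian metric on $\mathbf L$. Its curvature is translation invariant, since
the local frame $\vartheta^{-2}$ has norm $e^{-\pi|z|^2}$. The inner product on
$\mathbb V$ is therefore
\[
\langle f_1,\,f_2\rangle\,=\,\int_X f_1\overline{f_2}\,\rho^2\,d\mu .
\]
Define an even entire function $s$ and a positive number $W$ by
\begin{equation}\label{s}
s(z)\,:=\,\sum_{\lambda\in\Lambda}e^{-2\pi\overline\lambda z-\pi|\lambda|^2},
\qquad W\,:=\,s(0).
\end{equation}

\begin{lemma}\label{lem-sigma}
We have $\sigma_X=W^{-1}F(x-y)\,dx\wedge dy$, where $F:=s/\vartheta^2$.
\end{lemma}

\begin{proof}
By \eqref{theta}, $F(z)=\sum_{\lambda\in\Lambda}\vartheta(z+\lambda)^{-2}$. So
$F$ is periodic, it lies in $\mathbb V$, and its leading term at $0$ is
$Wz^{-2}$. It remains to see that $F\perp V_0$. Unfolding the sum gives
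\[
\langle F,\,1\rangle\,=\,\int_{\C}\vartheta^{-2}\rho^2\,d\mu
\,=\,\int_{\C}\overline{\vartheta(z)^2}\,e^{-2\pi|z|^2}\,d\mu ;
\]
this is allowed because the modulus $\rho\, e^{-\pi|z|^2}$ of the integrand is
integrable. The last integral is zero, since the mean of $\vartheta^2$ over each
circle centered at $0$ is $\vartheta(0)^2=0$.
\end{proof}

\begin{lemma}\label{lem-eta}
We have $\eta_X=G(x-y)\,dx\wedge dy$, where $G:=-(\vartheta'/\vartheta)'$.
\end{lemma}

\begin{proof}
By \eqref{theta}, translation by $\lambda$ adds $\pi\overline\lambda$ to
$\vartheta'/\vartheta$. Hence $G$ is periodic, and $G(x-y)\,dx$ has the periods
$-\pi\overline\lambda$ of the antiholomorphic form $-\pi\,d\overline x$.
Moreover $G$ is holomorphic off $\Lambda$, with leading term $z^{-2}$ at $0$.
\end{proof}

\section{The difference of $\sigma_X$ and $\eta_X$}\label{se3}

\begin{proposition}\label{diff}
For $X=\C/\Lambda$ of area $1$,
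\begin{equation}\label{eq-diff}
\sigma_X-\eta_X\,=\,\frac{2\pi^2}{W}
\Big(\sum_{\lambda\in\Lambda}\overline\lambda^{\,2}e^{-\pi|\lambda|^2}\Big)\,
dx\wedge dy .
\end{equation}
\end{proposition}

\begin{proof}
Write $\vartheta(z)=z+cz^3+O(z^5)$. Then both $\vartheta^{-2}$ and $G$ have the
expansion $z^{-2}-2c+O(z^2)$. As $s$ is even, it follows that
\[
\frac{F}{W}-G\,=\,\frac{s''(0)}{2W}+O(z^2).
\]
The left-hand side is thus an elliptic function without poles, so it equals the
constant $s''(0)/(2W)$. Now use \eqref{s} and Lemmas \ref{lem-sigma} and
\ref{lem-eta}.
\end{proof}

For $\tau$ in the upper half-plane $\mathbb H$, let $X_\tau$ be the elliptic
curve with lattice $(\Im\tau)^{-1/2}(\Z+\tau\Z)$. Then $W$ becomes the function
\[
W(\tau)\,=\,\sum_{m,n\in\Z}e^{-\pi|m+n\tau|^2/\Im\tau}.
\]
It is real analytic, because $\sum_k e^{-\pi k^tQk}$, summed over the integer
vectors $k$, is holomorphic on the set of complex symmetric matrices $Q$ with
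positive definite real part.

\begin{theorem}\label{main}
The equality $\sigma_{X_\tau}=\eta_{X_\tau}$ holds exactly when $\tau$ is a
critical point of $W$. These points form a proper closed real analytic subset of
$\mathbb H$. In particular, $\sigma_X\neq\eta_X$ on a dense open subset of
$M_{1,1}=\mathrm{SL}(2,\Z)\backslash\mathbb H$.
\end{theorem}

\begin{proof}
We have
\[
\frac{\partial}{\partial\tau}\,\frac{|m+n\tau|^2}{\Im\tau}
\,=\,\frac{\ii\,(m+n\overline\tau)^2}{2(\Im\tau)^2},
\]
so \eqref{eq-diff} can be written as
\[
\sigma_{X_\tau}-\eta_{X_\tau}\,=\,
4\pi\ii\,(\Im\tau)\,\frac{\partial\log W}{\partial\tau}\;dx\wedge dy .
\]
Since $W$ is real, this proves the first statement. Keeping only the terms with
$n=0$, we get
\[
W(\tau)\,\geq\,\sum_{m\in\Z}e^{-\pi m^2/\Im\tau}\,\longrightarrow\,\infty
\qquad\text{as }\ \Im\tau\to\infty .
\]
So $W$ is not constant. Its critical set is therefore a proper closed real
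analytic subset of $\mathbb H$, and hence is nowhere dense.
\end{proof}

\begin{corollary}\label{cor}
The elliptic curves with $\beta^\theta_X=\beta^\eta_X$ form a proper real
analytic subvariety of the orbifold $M_{1,1}$.
\end{corollary}

\begin{proof}
The form \eqref{eq-diff} has a constant coefficient, so it vanishes at the
points of $\Delta$ if and only if it is zero. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
It is asked in \cite[Remark 6.9]{BGV} what this subvariety looks like. Theorem
\ref{main} reduces the question to a known result. Montgomery
\cite[Lemma 7]{Mo} proved that in the region
$0\leq\operatorname{Re}\tau\leq 1/2$, $|\tau|\geq 1$, the derivative of $W$ with
respect to $\Im\tau$ is nonnegative, and vanishes only at $\ii$ and
$e^{\pi\ii/3}$. Since $W$ is invariant under $\mathrm{SL}(2,\Z)$ and under
$\tau\mapsto-\overline\tau$, only the square and the hexagonal lattice can be
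critical. For these two the sum in \eqref{eq-diff} vanishes by rotational
symmetry, in agreement with \cite{BGV}. Thus $\sigma_X=\eta_X$ if and only if
$j(X)\in\{0,\,1728\}$.
\end{remark}

\section{Curves of higher genus}\label{se4}

Now let $g\geq 2$. Choose a marking of $X$, with vector of normalized
differentials $\omega=(\omega_1,\dots,\omega_g)^t$ and period matrix $\tau$.
Identify $H_1(X,\Z)$ with $\Lambda:=\Z^g+\tau\Z^g$, and set
\[
Y\,:=\,\Im\tau,\qquad H(z,w)\,:=\,z^tY^{-1}\overline w,\qquad
|z|^2\,:=\,H(z,z).
\]
We recall three standard facts about Jacobians; see
\cite[Chapters 2, 3 and 11]{BL}.
\begin{enumerate}
\item The norm $|\cdot|$ on $\C^g=H^0(X,K_X)^*$ is dual to the norm
$\|\alpha\|^2=\frac{\ii}{2}\int_X\alpha\wedge\overline\alpha$.

\item The sections of $\mathbf L$ are the entire functions with
$f(z+\lambda)=e_\lambda(z)f(z)$, where $e_\lambda$ is the Appell--Humbert
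cocycle
\[
e_\lambda(z)\,:=\,e^{2\pi H(z,\lambda)+\pi|\lambda|^2},\qquad\lambda\in\Lambda .
\]
The pointwise norm of $f$ is $|f(z)|\,e^{-\pi|z|^2}$.

\item By Riemann's theorem, $\phi^*\mathbf L$ restricts to $K_X(2y)$ on
$X\times\{y\}$ and on $\{y\}\times X$. By the see-saw theorem, this gives the
isomorphism $\phi^*\mathbf L\cong K_S(2\Delta)$ that enters the definition of
$\sigma_X$.
\end{enumerate}
As in \eqref{s}, put $s:=\sum_{\lambda\in\Lambda}1/e_\lambda$ and
$W:=s(0)=\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2}$.

\begin{lemma}\label{lem-s}
The even function $s$ generates $\mathbb S$.
\end{lemma}

\begin{proof}
We have $s(0)>0$, and $s\in\mathbb V$ by the cocycle identity. For
$f\in\mathbb V$, unfolding gives
\[
\langle f,\,s\rangle\,=\,\int_{\C^g/\Lambda}\,\sum_{\lambda\in\Lambda}
f(z+\lambda)\,e^{-2\pi|z+\lambda|^2}\,d\mu
\,=\,\int_{\C^g}f(z)\,e^{-2\pi|z|^2}\,d\mu .
\]
The integral converges absolutely because $|f|e^{-\pi|z|^2}$ is bounded. By the
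mean value property it vanishes when $f(0)=0$.
\end{proof}

For $\lambda\in\Lambda$, let
$\omega_\lambda:=H(\omega,\lambda)\in H^0(X,K_X)$.

\begin{proposition}\label{diff-g}
The restriction of $\sigma_X-\eta_X\in H^0(S,K_S)$ to $\Delta$ is the quadratic
differential
\[
q\,:=\,\frac{2\pi^2}{W}\sum_{\lambda\in\Lambda}
e^{-\pi|\lambda|^2}\,\omega_\lambda^2 .
\]
\end{proposition}

\begin{proof}
Identify the universal cover of $X$ with the disk, and let $A$ be a primitive of
$\omega$ on it. The function $1$ is a frame of the pullback of $\mathbf L$ to
$\C^g$. The isomorphism in (3) takes it to a form $p(x,y)\,dx\wedge dy$ on the
bidisk, where $p$ has double poles over $\Delta$ and no other zeros or poles. By
Lemma \ref{lem-s}, we can scale the isomorphism so that
\begin{equation}\label{sigma-g}
\sigma_X\,=\,W^{-1}\,s\big(A(x)-A(y)\big)\,p(x,y)\,dx\wedge dy .
\end{equation}
Write $q=q(y)\,dy^2$ and $t:=x-y$. Since $s$ is even,
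\begin{equation}\label{exp-s}
W^{-1}s\big(A(x)-A(y)\big)\,=\,1+q(y)t^2+O(t^3).
\end{equation}
The polar part of $\sigma_X$ is $t^{-2}$, so $p=t^{-2}(1+c(y)t^2+O(t^3))$ for
some function $c$. Hence
\[
u\,:=\,-\tfrac12\,\partial_y\log p\,=\,-t^{-1}+c(y)t+O(t^2),
\qquad \partial_xu\,=\,p+O(t).
\]
In view of \eqref{sigma-g} and \eqref{exp-s}, it is now enough to show that
$\eta_X=\partial_xu\;dx\wedge dy$.

Let $\gamma$ be a deck transformation, with $A(\gamma x)=A(x)+\lambda$. The
invariance of \eqref{sigma-g} says that
\[
e_\lambda\big(A(x)-A(y)\big)\,p(\gamma x,y)\,\gamma'(x)\,=\,p(x,y).
\]
Taking the logarithmic derivative in $y$, we get
\[
u(\gamma x,y)\,=\,u(x,y)-\pi H(A'(y),\lambda).
\]
So, for fixed $y$, the form $\partial_xu\;dx$ descends to $X$ and has the
periods of the antiholomorphic form $-\pi H(A'(y),\omega)$. Its only pole is at
$y$, with polar part $t^{-2}dx$. These are the properties that define $\eta_X$.
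\end{proof}

As before, $W$ is a real analytic function of $\tau$, and hence of the point of
the Teichm\"uller space $T_g$.

\begin{theorem}\label{main-g}
The equality $\beta^\theta_X=\beta^\eta_X$ holds exactly at the critical points
of $W$ on $T_g$, and these form a proper closed real analytic subset. In
particular, $\beta^\theta_X\neq\beta^\eta_X$ and $\sigma_X\neq\eta_X$ on a dense
open subset of $M_g$.
\end{theorem}

\begin{proof}
Fix $m,n\in\Z^g$, and put $\lambda=m+\tau n$ and $v=Y^{-1}\overline\lambda$, so
that $\omega_\lambda=\sum_j v_j\omega_j$. Using
$\lambda-\overline\lambda=2\ii\,Yn$, we find
\[
\partial|\lambda|^2
\,=\,n^t\,d\tau\,v-\frac{1}{2\ii}\,\lambda^tY^{-1}\,d\tau\,v
\,=\,\frac{\ii}{2}\,v^t\,d\tau\,v .
\]
The cotangent space of $T_g$ at $X$ is $H^0(X,2K_X)$, and Rauch's variational
formula \cite{Ra} states that $d\tau_{jk}=C\,\omega_j\omega_k$ for a universal
constant $C\neq0$. Therefore
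$\partial|\lambda|^2=\frac{\ii}{2}\,C\,\omega_\lambda^2$, and
\begin{equation}\label{potential}
q\,=\,\frac{4\pi\ii}{C}\;\partial\log W .
\end{equation}
Together with Proposition \ref{diff-g}, this identifies the locus where the two
structures agree with the critical set of $W$.

Since $T_g$ is connected, it remains to show that $W$ is unbounded. Given $R>0$,
form $X$ by attaching the cylinder $\{0\leq\Im z\leq R\}/\Z$ as a handle to a
Riemann surface of genus $g-1$ with two disks removed. Let $\lambda\neq 0$ be
the homology class of the horizontal circles. The Cauchy--Schwarz inequality on
each circle, integrated over the height, gives
$R\,|\int_\lambda\alpha|^2\leq\|\alpha\|^2$ for every holomorphic $1$-form
$\alpha$. Thus $|\lambda|^2\leq 1/R$ by (1). Hence
$W\geq\sum_{k\in\Z}e^{-\pi k^2/R}$, which tends to infinity with $R$.
\end{proof}

\begin{remark}
Biswas and Vai prove the stronger statement that
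$\overline\partial\beta^\theta\neq\overline\partial\beta^\eta$ on $M_g$. This
also follows from \eqref{potential}. If the two forms were equal, then $-\log W$
would be a negative pluriharmonic function on the moduli space of curves with
symplectic level $3$ structure, which is a connected quasi-projective manifold.
Being bounded above, it would extend to a plurisubharmonic function on a smooth
compactification, and so it would be constant. But $W$ is unbounded.
\end{remark}

\end{document}
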